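\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\T}{\mathfrak T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bM}{\mathbf M}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\KM}{\mathbf{KM}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Weight Complexes over Excellent Base Schemes}
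\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

This paper constructs weight complexes over excellent base schemes of arbitrary dimension, including bases of mixed characteristic. Gillet and Soul\'e \cite{GS} defined such complexes over a regular, excellent, finite dimensional scheme $S$ subject to a condition (C), which requires equivariant regular alterations for schemes finite over $S$.

We make no assumption about desingularization. In exchange, the regular projective schemes from which our complexes are built may depend on parameters: they are defined over open neighbourhoods of the zero section in affine spaces over the base. Their $K_0$-motives with rational coefficients form a category $\KM^\st_S$ (see \S\ref{stable}), which contains the category $\KM_S$ of \cite{GS} as a \emph{full} subcategory. Our main result is the following; the condition (D) is stated below.

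\begin{thm}\label{main}
Let $S$ be a regular, excellent, finite dimensional scheme satisfying {\rm (D)}. There is a covariant functor $h$, from separated Deligne--Mumford stacks of finite type over $S$ and proper morphisms, to the homotopy category of bounded complexes in $\KM^\st_S$, such that:
\begin{itemize}
\item for $X$ a regular projective $S$-scheme, $h(X)$ is the motive of $X$;
\item if a finite group $\Gamma$ acts on such an $X$, then $h([X/\Gamma])=h(X)^\Gamma$;
\item each closed substack $\mathfrak Y\subset\mathfrak X$, with complement $\mathfrak U$, gives a triangle
$$h(\mathfrak Y)\to h(\mathfrak X)\to h(\mathfrak U)\to h(\mathfrak Y)[1].$$
\end{itemize}
\end{thm}

Taking classes of complexes, we obtain:

\begin{cor}
Over such an $S$ there is an Euler characteristic $\chi_c(\mathfrak X)\in K_0(\KM_S^\st)$, additive for closed substacks and their complements, which takes the value $[h(X)^\Gamma]$ on the stacks $[X/\Gamma]$ above.
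\end{cor}

Call a Dedekind domain \emph{arithmetic} if it has characteristic zero and its residue fields at maximal ideals are perfect of positive characteristic. For a field $\kappa$ of characteristic $p$ put $\kappa^\infty=\bigcap_n\kappa^{p^n}$. We say that $S$ satisfies (D) if it is an $\Fp$-scheme for some $p$, or if it is a scheme over an arithmetic Dedekind domain $\Lambda$ such that:
\begin{itemize}
\item[(D1)] if $x\in S$ lies over a closed point $v$ of $\Spec\Lambda$, then $\kappa(x)^\infty$ is algebraic over $\kappa(v)$;
\item[(D2)] each integral closed subscheme of $S$ dominating $\Spec\Lambda$ has a non-empty open subset whose fibres over $\Spec\Lambda$ are regular.
\end{itemize}
The following excellent schemes, and all schemes of finite type over them, satisfy (D), whatever their dimension (Lemma~\ref{examples}):
\begin{itemize}
\item[i)] schemes of equal characteristic;
\item[ii)] schemes with finitely many residue characteristics whose closed points have finitely generated residue fields, such as the spectrum of any excellent local ring with finite residue field;
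\item[iii)] spectra of complete local rings;
\item[iv)] $\Spec\Lambda[x_1,\dots,x_a][[y_1,\dots,y_b]]$ with $\Lambda$ arithmetic. This covers the completion of a finitely generated ring along any ideal.
\end{itemize}

Most of the work goes into the following geometric statement.

\begin{thm}\label{alter}
Let $S$ be an affine quasi-excellent scheme satisfying {\rm (D)}, and $X$ an integral quasi-projective $S$-scheme. Then, for some $N$, an open neighbourhood of the zero section in $\A^N_X$ has a regular alteration.
\end{thm}

Regular alterations exist for schemes of finite type over a quasi-excellent scheme of dimension at most three, by de Jong \cite{dJ} and Temkin \cite{T2}, who uses \cite{CP}. Quasi-excellent $\Q$-schemes have resolutions \cite{T1}. For general quasi-excellent schemes there is Gabber's local uniformization \cite{ILO}, but its coverings are not proper. Later work on weights reflects this. H\'ebert \cite{He} and Bondarko \cite{Bo} extended \cite{GS} to all constructible motives over bases for which alterations are available; see \cite{BL} for $K$-motives. Over a general excellent base Bondarko obtains a weight structure by gluing, but no description of its heart by regular projective schemes.

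The best possible statement would hold for every excellent $S$ and would need no parameters. We do not prove it: we do not know how to remove (D), nor how to take $N=0$.

Here is the plan of the paper. The first section introduces toric stacks, which we use to express log smoothness over $\Lambda$. In mixed characteristic it is this property, and not mere regularity, that survives our induction.

The second section removes one generic point of the bad locus at a time, as Temkin does in \cite{T1}. An alteration of a scheme of finite type is pulled back along a generically perturbed map. Away from the bad locus the pull back is well behaved for the reason behind Kleiman's transversality theorem \cite{Kl}. Along the bad locus we adapt the approximation argument of Tougeron \cite{To} and Elkik \cite{El}.

The third section supplies the alterations of finite type, using theorems of Epp and Pank, and proves Theorem~\ref{alter}. The last section deduces Theorem~\ref{main}.

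\medskip
\noindent{\bf Conventions.}
\begin{itemize}
\item Schemes and algebraic spaces are separated. They are noetherian, except for those over the rings $\Omega$ and $R_\infty$ introduced below.
\item An \emph{alteration} is a projective surjective morphism which sends generic points to generic points and induces finite extensions of their residue fields. Neither scheme need be irreducible.
\item A \emph{stable alteration} of $Z$ is an alteration of an open neighbourhood of the zero section in some $\A^N_Z$. This notion is preserved by flat base change. Since alterations are closed maps, a composite of stable alterations is again one after the neighbourhoods are shrunk. We shrink them without comment.
\item In Sections 1--3, $\Lambda$ is either $\Fp$ or an arithmetic Dedekind domain, and $K$ is its fraction field. Unadorned products are over $\Lambda$. A \emph{finite extension} of $\Lambda$ is its integral closure in a finite extension of $K$.
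\item A closed subset of a $\Lambda$-scheme is \emph{vertical} if it lies over finitely many closed points of $\Spec\Lambda$.
\end{itemize}

\section{Toric stacks}

\subsection{Regular morphisms to toric stacks}

\begin{defn}
A \emph{toric stack} is a quotient $\T=[M/H]$, where $H$ is a split torus and $M$ is a flat affine $\Lambda$-scheme of finite type, such that the weight spaces of $\cO(M)\otimes K$ have bounded dimension. It is \emph{regular} if $M$ is.
\end{defn}

The weight spaces of $\cO(M)$ are torsion free. The bound therefore persists for each $H$-stable subvariety of a geometric fibre of $M$. Such a subvariety has no non-constant invariant rational function, so it has a dense orbit. Thus each geometric fibre has finitely many orbits. In each fibre of $M$ we fix finitely many closed points $m$ which meet all these orbits. The fields $\kappa(m)$ are perfect.

Given $Z\to\T$, put $\tilde Z=Z\times_\T M$. Each $z\in Z$ lifts to a point $\tilde z$ of one of the fibres $\tilde Z_m$, which we call \emph{the fibre at $z$}. The morphism $Z\to\T$ is regular at $z$ exactly when $\tilde Z\to M$ is flat at $\tilde z$ and $\tilde Z_m$ is regular at $\tilde z$. If $\T$ is regular, this implies that $Z$ is regular at $z$.

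\begin{lemma}\label{points}
Let $Z\to\T$ be a morphism to a toric stack.
\begin{itemize}
\item[1)] If $Z$ is quasi-excellent and $Z\to\T$ is regular outside a vertical subset, then the set where it is not regular is constructible.
\item[2)] Suppose that $Z\to\T$ is regular at $z$, and let $f_1,\dots,f_r\in\mathfrak m_z$. The $f_i$ are linearly independent in the cotangent space $\mathfrak m/\mathfrak m^2$ of the fibre at $z$ if and only if they form a regular sequence and $V(f_1,\dots,f_r)\to\T$ is regular at $z$.
\end{itemize}
\end{lemma}

\begin{proof}
In 1) only finitely many $m$ matter. In $\tilde Z_m$, flatness fails on the support of the coherent sheaf $\mathrm{Tor}_1^{\cO_M}(\cO_{\tilde Z},\kappa(m))$, and the singular locus is closed. The images of these sets in $Z$ are constructible.

In 2), by the local criterion of flatness, both conditions say that the $f_i$ form a regular sequence with regular quotient on the fibre.
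\end{proof}

\subsection{Ambient spaces}

\begin{lemma}\label{ambient}
Let $Z$ be quasi-projective over an affine $\Lambda$-scheme $S$, with a morphism to $\T=[M/H]$. There are a flat quasi-projective $\Lambda$-scheme $\bA_0$, smooth over $\T$, and a $\T$-morphism $i:Z\to\bA_0$, such that:
\begin{itemize}
\item[1)] $Z\to\bA_0\times S$ is an immersion;
\item[2)] a product $G$ of general linear groups acts on $\bA_0$ over $\T$, and $G\times\bA_0\to\bA_0\times_\T\bA_0$ is smooth;
\item[3)] $\bA_0\times_\T M=M\times E$, with $E$ covered by open subsets of an affine space.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H=\Gm^r$, so that the torsor $\tilde Z$ is given by line bundles $L_1,\dots,L_r$. Choose $L_0$ very ample over $S$ with all $L_0\otimes L_j$ globally generated. For $\nu$ large, let $E$ be the quotient of $(\A^\nu\setminus0)^{r+1}$ by the diagonal $\Gm$. It is an $H$-torsor over $(\PP^{\nu-1})^{r+1}$, and generating sections define an equivariant map $\tilde Z\to E$. Take $\bA_0=(M\times E)/H$ and $G=\mathrm{GL}_\nu^{r+1}$.
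\end{proof}

\begin{lemma}\label{extend}
Let $Z^\circ$ be a dense open subset of a quasi-projective $\Lambda$-scheme $Z_1$, with a morphism to a toric stack $\T$. There is an alteration $Z\to Z_1$, which is an isomorphism over $Z^\circ$, such that the morphism extends to $Z\to\T^+$, for a toric stack $\T^+$ containing $\T$ as an open substack.
\end{lemma}

\begin{proof}
Embed $M$ equivariantly in an affine space and let $\bar M$ be its projective closure. Let $M^+$ be the affine cone over $\bar M$, and $\T^+=[M^+/H\times\Gm]$. The weight spaces of $M^+$ embed in those of $M$, so $\T^+$ is toric. Apply Lemma~\ref{ambient} to $Z^\circ$, and let $Z$ be the closure of $Z^\circ$ in the product of $Z_1$ with the projective scheme $(\bar M\times E)/H$.
\end{proof}

\subsection{Log smooth reduction}

Let $\cA=[\A^1/\Gm]$. An effective Cartier divisor $W$ on a scheme $\Delta$ defines a map $\Delta\to\cA$. Positive integers $a=(a_1,\dots,a_r)$ define a flat map $\cA^r\to\cA$, $(w_j)\mapsto w^a$. Put $\Delta[W,a]=\Delta\times_\cA\cA^r$. If $\pi$ is a local equation of $W$, this is the quotient by $\Gm^r$ of the scheme $uw^a=\pi$, with $u$ invertible. Away from $W$ it equals $\Delta$. If $\Delta$ is regular, finite and flat over $\Lambda$, and $W$ is reduced, it is a regular toric stack.

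\begin{thm}[de Jong, Gabber, Illusie, Temkin]\label{logsm}
Let $\Delta$ be the spectrum of a field or of an excellent Dedekind domain, and $X$ a flat $\Delta$-scheme of finite type. There are alterations $\Delta'\to\Delta$ and $X'\to X$ with regular sources, a reduced divisor $W\subset\Delta'$, and a smooth $\Delta$-morphism $X'\to\Delta'[W,a]$.
\end{thm}

Indeed, \cite[Theorem 1.2.9]{T2} makes $X'$ log smooth over $(\Delta',W)$, with the inverse image of $W$ supported on a simple normal crossings divisor. The components of this divisor define the morphism, which is smooth by \cite[4.6 and 5.25]{Ol}.

\section{Resolution of singularities}

\subsection{The inductive step}\label{setup}

Let $S=\Spec R$ be a quasi-excellent $\Lambda$-scheme. Let $x\in S$ be a point, with prime ideal $\p$ and residue field $\kappa$, lying over a closed point $v$ of $\Spec\Lambda$. Write $k=\kappa(v)$, of characteristic $p$, and let $\pi\in\Lambda$ be a uniformizer at $v$. If $\Lambda=\Fp$, put $\pi=0$.

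Choose elements $c_i\in R$ which lift a $p$-basis of $\kappa$. Since $k$ is perfect, Cohen's theory gives a complete local flat $\Lambda$-algebra $C$ with maximal ideal $\pi C$ and residue field $\kappa$. It is formally \'etale over a polynomial ring $\Lambda[c_i]$, so it maps to $\hat R_\p$ and carries derivations $\partial/\partial c_i$. For $\Lambda=\Fp$ we have $C=\kappa$.

A \emph{monic tower} over a ring is an algebra presented by generators $\gamma_1,\gamma_2,\dots$ and relations $u_1,u_2,\dots$, finite and equal in number, where $u_j$ is a polynomial in $\gamma_1,\dots,\gamma_j$ which is monic of positive degree in $\gamma_j$.

The following property, established in Section 3, is what we need from geometry of finite type.

\begin{defn}\label{F}
The point $x$ has \emph{property} (F) if the following holds. Let $\bA_0$ be flat and quasi-projective over $\Lambda$, let $\bA=\bA_0\times\A^n$ with coordinates $s_1,\dots,s_n$, $n\ge1$, and let $J$ be an ideal on $\bA_C$ containing a power of $\n=(\pi,s_1,\dots,s_n)$. Then there are
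\begin{itemize}
\item a finite extension $\Lambda_1$ of $\Lambda$, and a monic tower $C'$ over $C\otimes\Lambda_1$ which is regular over $\Lambda_1$,
\item an affine space $B$ over $\Lambda_1$, with coordinates $b_j$, and $\beta\in B(C')$,
\item a stable alteration $Y\to\bA\times B$, and a smooth morphism from $Y$ to a regular toric stack $\T'$,
\end{itemize}
such that for every $c\in C^\times$:
\begin{itemize}
\item[a)] the $b_j-c\beta_j$ form a regular sequence on $Y\otimes_{\Lambda_1}C'$ along their zero scheme $Y_{c\beta}$;
\item[b)] $Y_{c\beta}\to\T'$ is regular;
\item[c)] $Y_{c\beta}\to\bA_C$ factors through the blow-up of $J$.
\end{itemize}
\end{defn}

\begin{prop}\label{step}
Let $Z$ be quasi-projective over $S$, with a morphism to a toric stack $\T$. Let $F\subset S$ be a vertical closed subset such that $Z\setminus Z_F$ is dense in $Z$ and regular over $\T$. Let $x$ be a generic point of $F$ with property {\rm (F)}. Then there are a stable alteration $Z'\to Z$, a scheme $Y$ of finite type over $\T$ and smooth over a regular toric stack $\T'$, and a $Z$-morphism $Z'\to Z\times_\T Y$, such that:
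\begin{itemize}
\item[1)] $Z'\setminus Z'_F$ is dense in $Z'$ and smooth over $Z\times_\T Y$;
\item[2)] $Z'\to\T'$ is regular at all points over $x$.
\end{itemize}
\end{prop}

The proof occupies \S\S\ref{jac}--\ref{strict}. Let $s_1,\dots,s_n$ generate the radical ideal of $F$. Put
$$A=C[[s_1,\dots,s_n]],\qquad \n=(\pi,s_1,\dots,s_n),$$
where the $s_i$ are now variables. Then $A$ surjects onto $\hat R_\p$, and $\n$ and $(s)$ both map onto its maximal ideal. Take $\bA_0$, $i$ and $G$ from Lemma~\ref{ambient}. The scheme $\hat Z=Z\otimes_R\hat R_\p$ is a subscheme of
$$P=\bA_0\times\Spec A.$$
Since $R$ is quasi-excellent, $\hat Z\to\T$ is regular outside $V(\n)$. We identify $P/\n^j$ with $\bA_C/\n^j$, where $\bA=\bA_0\times\A^n$.

\subsection{Jacobian ideals}\label{jac}

We use two classical criteria for a prime $\mathfrak q$ of a power series ring.
\begin{itemize}
\item[(J1)] Over a field, the Jacobian matrix of $\mathfrak q$ with respect to all derivations has rank $\mathrm{ht}\,\mathfrak q$ modulo $\mathf{q}$ (Nagata; \cite[Theorem 30.10]{Ma}).
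\item[(J2)] Over a complete discrete valuation ring $C''$ of mixed characteristic, the same is true with respect to the partial derivatives, if $p\notin\mathfrak q$.
\end{itemize}
For (J2), note that the quotient by $\mathfrak q$ is finite and generically \'etale over a power series ring over $C''$. This gives the rank of its module of continuous differentials.

Let $\cD$ be the family of derivations of $P$ consisting of the $\partial/\partial s_i$, the $\partial/\partial c_i$, and the vector fields given by the matrix units in $\mathrm{Lie}(G)$. Let $I$ be the ideal of $\hat Z$ on an open set of $P$ in which $\hat Z$ is closed.

\begin{lemma}\label{jacobian}
For $z\in\hat Z\setminus V(\n)$, the map $I\otimes\kappa(z)\to\prod_{D\in\cD}\kappa(z)$, $f\mapsto(Df)$, is injective.
\end{lemma}

\begin{proof}
The fibre of $P$ at $z$ is $E_A\otimes\kappa(m)$. Since $\hat Z\to\T$ is flat with regular fibre, $I\otimes\kappa(\tilde z)$ embeds in the space $\mathfrak m/\mathfrak m^2$ of this fibre. The vector fields from $G$ span the tangent bundle of $E$, and $\kappa(m)$ is finite separable over $k$ or $K$. So it suffices to show, for a point $y$ of $\PP^\nu_A$, that the vector fields of $\PP^\nu$, the $\partial/\partial s_i$ and the $\partial/\partial c_i$ separate the elements of $\mathfrak m_y/\mathfrak m_y^2$ in the fibre over $\Spec\Lambda$.

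Let $\hat A$ be the completed local ring of $\PP^\nu_A$ at a closed specialization of $y$. It is a power series ring over a field or over a discrete valuation ring with uniformizer $\pi$. Let $\mathfrak q\subset\hat A$ be a minimal prime over $y$. By excellence, $\mathfrak m_y$ generates the maximal ideal of $\hat A_{\mathfrak q}$. By (J1) for $\hat A/\pi$, or (J2) for $\hat A$, the $\Lambda$-derivations of this ring separate the elements of the cotangent space in question. Restricted to the local ring of $\PP^\nu_A$, any such derivation is a convergent linear combination of the ones we listed. The lemma follows, because submodules of finite $\hat A$-modules are closed.
\end{proof}

Cover $\hat Z$ by finitely many affine open sets of $P$ in which it is closed. On such a chart, a \emph{frame} consists of a column vector $f=(f_1,\dots,f_e)$ of elements of $I$, a function $\varepsilon$ with $\varepsilon I\subset(f_1,\dots,f_e)$, and $D_1,\dots,D_e\in\cD$. We put
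$$\Delta=(D_jf_i),\qquad\delta=\det\Delta,\qquad g=\adj(\Delta)f.$$
By Lemma~\ref{jacobian}, the products $\varepsilon\delta$ have no common zero on $\hat Z\setminus V(\n)$. Hence there are finitely many frames and an integer $d\ge1$ such that, on each chart,
\begin{equation}\label{null}
\n^{d-1}\subset I+\textstyle\sum(\varepsilon\delta).
\end{equation}
Let $\cD_0\subset\cD$ be obtained by discarding those $\partial/\partial c_i$ which do not occur in these frames. It is finite. Enlarge our set of frames by allowing, for each $(f,\varepsilon)$, all choices of $D_1,\dots,D_e$ in $\cD_0$. Put $\mu=d+1$.

On each chart let $\Sigma$ be the finite set of all the functions
$$s_j^d,\qquad \varepsilon\delta,\qquad\delta,\qquad\delta s_j^\mu,\qquad g_i.$$
For $\xi,\xi'\in\Sigma$, extend $(\xi,\xi')+\n^{2\mu}$ to an ideal on $\bA_C$ containing $\n^{2\mu}$. Let $J$ be the product of $\n$ and of all these ideals. Each factor is invertible on the blow-up of $J$. Choose $\Lambda_1,C',B,\beta,Y,\T'$ for this $J$, as in Definition~\ref{F}.

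\subsection{Construction of the alteration}

A \emph{generic form} of degree $j$ is an expression $\sum_{|\alpha|=j}t_\alpha s^\alpha$ whose coefficients are new variables. We write $t$ for the list of all variables so introduced. For each $D\in\cD_0$ take a generic form $\theta_D$ of degree $\mu$. The formula
$$\lambda(a)=a+\sum_{\partial/\partial c_i\in\cD_0}\theta_{\partial/\partial c_i}\frac{\partial a}{\partial c_i}$$
defines a homomorphism $\lambda:C\to A[t]/\n^{2\mu}$. Consider the monic tower
$$A^\flat=(A[t]/\n^{2\mu})\otimes_{\lambda,C}C'$$
over $(A[t]/\n^{2\mu})\otimes\Lambda_1$.

We wish to lift its equations, and the $\beta_j$, to both $A$ and $R$. An element of $A/\n^{2\mu}$ lifts to $A\times_{\hat R_\p}R$ as soon as its image in $R_\p/\p^{2\mu}R_\p$ comes from $R$, so we only have to clear denominators. For the equations, multiply the generators $\gamma_j$ by suitable units of $A$. For the $\beta_j$, let $r\in R\setminus\p$ be a common denominator, with lift $\hat r\in A$, and choose $c\in C^\times$ congruent to $\hat r$ modulo $\n$. As $p\in\n$, we have $\lambda(c^{p^\nu})=\hat r^{p^\nu}$ for large $\nu$. We replace $\beta$ by $c^{p^\nu}\beta$, as Definition~\ref{F} allows.

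We thus have polynomials $u_j$ and $\tilde\beta_j$ in $t,\gamma$, with coefficients in the ring $(A\times_{\hat R_\p}R)\otimes\Lambda_1$, which lift the equations of $A^\flat$ and the $\beta_j$, the $u_j$ still defining a monic tower. Take generic forms $\theta'_j$ and $\theta''_j$ of degree $2\mu$, and let $N$ be the total number of variables $t$. Put
$$R'=(R\otimes\Lambda_1)[t,\gamma]/(u_j+\theta'_j),\qquad A'=(A\otimes\Lambda_1)[t,\gamma]/(u_j+\theta'_j).$$
Let $\sigma=1+\sum\theta_DD$, where $D$ runs over the matrix units of $\mathrm{Lie}(G)$. Let $Z_1\subset Z\otimes_RR'$ and $P'\subset P\otimes_AA'$ be the open sets where $\sigma\in G$. The formula
$$\varphi=\bigl(\sigma\cdot i,\ s_j+\theta_{\partial/\partial s_j},\ \tilde\beta_j+\theta''_j\bigr)$$
defines a morphism $\varphi:Z_1\to\bA\times B$. With the projection to $\bA_0$ in place of $i$, it also defines $\varphi:P'\to\bA\times B$. Put
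$$W=Z_1\times_{\bA\times B}Y,\qquad Q=P'\times_{\bA\times B}Y,$$
and let $Z'$ be the schematic closure of $W\setminus W_F$ in $W$.

Where some $s_j$ is invertible, each generic form can replace one of its own coefficients as a variable. After eliminating the $\theta'_j$, we see that $Z_1$ is smooth over $Z\times G\times\A^n\times B$ away from $F$. By Lemma~\ref{ambient}, it is smooth over $Z\times_\T(\bA\times B)$ there. Base change to $Y$ gives assertion 1) of Proposition~\ref{step}.

It also follows that $\varphi$ is flat on the dense open set $Z_1\setminus Z_{1,F}$. Hence $Z'\to Z_1$ is a stable alteration. Since $Z_1$ is finite and faithfully flat over a neighbourhood of the zero section of $\A^N_Z$, so is $Z'\to Z$.

\subsection{Regularity of the ambient space}

The homomorphism $\lambda$ and the substitution $s_j\mapsto s_j+\theta_{\partial/\partial s_j}$ define an endomorphism of $A[t]/\n^{2\mu}$. It is an automorphism, because it is the identity on the $\n$-adic graded ring. Together with $\sigma$, it gives an isomorphism
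$$P'/\n^{2\mu}\simeq(\bA_{C'}\times\A^N)/\n^{2\mu}$$
over $\T_1=\T\otimes\Lambda_1$, under which $\varphi$ becomes $(\mathrm{pr},\beta)$. Consequently
\begin{equation}\label{trunc}
Q/\n^{2\mu}\simeq(Y_\beta\times\A^N)/\n^{2\mu}.
\end{equation}

\begin{lemma}\label{Qreg}
The morphism $Q\to\T'$ is regular along $V(\n)$.
\end{lemma}

\begin{proof}
The ring $A'$ is flat over $\Lambda_1$. On its closed fibres $s$ is a regular sequence, and the quotients are the closed fibres of $C'[t]$. Thus $P'\to\T_1$ is regular along $V(\n)$. It follows that
$$U=P'\times_{\T_1}Y\quad\text{and}\quad U^0=(\bA_{C'}\times\A^N)\times_{\T_1}Y$$
are regular over $\T'$ along $V(\n)$. They are isomorphic modulo $\n^{2\mu}$.

The subschemes $Q\subset U$ and $Y_\beta\times\A^N\subset U^0$ are pull backs of the diagonal of the smooth morphism $\bA\times B\to\T_1$. If $r$ is its relative dimension, each is locally defined by $r$ equations, and these agree modulo $\n^{2\mu}$. On $U^0$ the equations from $\bA$ define a section of a smooth morphism to $(Y\otimes_{\Lambda_1}C')\times\A^N$. By a) and b) of Definition~\ref{F}, the $r$ equations therefore satisfy the conditions of Lemma~\ref{points}.2 on $U^0$. Linear independence in the cotangent space of the fibre can be checked modulo $\n^2$, so they satisfy them on $U$.
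\end{proof}

\subsection{Regularity of the strict transform}\label{strict}

We now prove assertion 2) of Proposition~\ref{step}. We may do so after the flat base change $R\to\hat R_\p$, which turns $W$ into the inverse image of $\hat Z$ under the projection $\rho:Q\to P$. Let $w$ be a point of $Z'\otimes_R\hat R_\p$ over $x$, and choose a chart containing $\rho(w)$. The ring $\cO=\cO_{Q,w}$ is regular by Lemma~\ref{Qreg}, and the local ring to be studied is
$$\bar\cO=\cO/(I\cO:\n^\infty)\ne0.$$

Let $L$ be the local ring of $Y_\beta/\n^{2\mu}$ at the image of $w$. By \eqref{trunc}, $\cO/\n^{2\mu}$ is a localization of $L[t]$. A function $\xi$ on our chart has an image $\rho(\xi)\in\cO$. It also has an image $\psi(\xi)\in L$, through $Y_\beta\to\bA_C$. By construction,
\begin{equation}\label{taylor}
\rho(\xi)\equiv\psi(\xi)-\sum_{D\in\cD_0}\theta_D\,\psi(D\xi)\pmod{\n^{2\mu}}.
\end{equation}
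In particular $\rho\equiv\psi$ modulo $\n^\mu$. By the choice of $J$, the ideal $\n L$ is principal and the elements of $\psi(\Sigma)$ are totally ordered by divisibility in $L$.

It follows that $\n\cO$ is principal, and its generator is a non-zero-divisor of $\bar\cO$. Since $\n\bar\cO=(s)\bar\cO$, one of the $\psi(s_j)$ generates $\n L$, say $\psi(s_1)$. Then $\varpi=\rho(s_1)$ generates $\n\cO$.

Choose a frame for which $\psi(\varepsilon\delta)$ divides the corresponding element of every other frame. It is not a multiple of $\psi(s_1^d)$, for otherwise \eqref{null} would give $\varpi^{d-1}\in\varpi^d\bar\cO$. So it divides $\psi(s_1^d)$. As $\mu>d$, it follows that $\rho(\varepsilon)$ divides $\varpi^d$.

Keeping $f$ and $\varepsilon$, change $D_1,\dots,D_e$ so that $\psi(\delta)$ divides all $e\times e$ minors of $(\psi(Df_i))_{D\in\cD_0}$. Lift $\psi(\Delta)$ to a matrix $\tilde\Delta$ over $\cO$. Its determinant $\tilde\delta$ divides $\varpi^d$, so
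\begin{equation}\label{room}
\n^{2\mu}\cO\subset\tilde\delta\varpi^{\mu+1}\cO.
\end{equation}
Put $\tilde g=\adj(\tilde\Delta)\rho(f)$, a vector with entries in $I\cO$. By \eqref{taylor} and Cramer's rule there are $a_{iD}\in L$, with $a_{iD_j}$ equal to $1$ for $i=j$ and to $0$ otherwise, such that
\begin{equation}\label{cramer}
\tilde g_i\equiv\psi(g_i)-\tilde\delta\sum_{D\in\cD_0}a_{iD}\theta_D\pmod{\n^{2\mu}}.
\end{equation}

We claim that $\psi(g_i)=a_i\psi(\delta s_1^\mu)$ for some $a_i\in L$. Otherwise $\psi(\delta s_1^\mu)=a\psi(g_i)$ with $a$ a non-unit. Since $\tilde g_i$ vanishes in $\bar\cO$, \eqref{room} and \eqref{cramer} show that any lift of $\psi(g_i)$ lies in $\tilde\delta\varpi^\mu\bar\cO$. Then $\tilde\delta\varpi^\mu$ would be a non-unit multiple of itself in $\bar\cO$. This is impossible for a non-zero element of a local ring, and the claim follows.

We can therefore write $\tilde g_i=\tilde\delta\varpi^\mu h_i$, with $h_i\in\cO$ and
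$$h_i\equiv a_i-\sum_{D\in\cD_0}a_{iD}\,\theta_D/\varpi^\mu\pmod\varpi.$$
The $h_i$ vanish in $\bar\cO$. Since $\mu\ge2$, the class of $\rho(s_j)/\varpi$ modulo $\varpi$ comes from $L$. Thus $\theta_D/\varpi^\mu$ is, modulo $\varpi$, a linear form over $L$ in the variables of $\theta_D$, in which the variable attached to $s_1^\mu$ has coefficient $1$. Let $\tau_j$ be this variable for $D=D_j$. On $Q/\n=(Y_\beta/\n)\times\A^N$, the matrix $(\partial h_i/\partial\tau_j)$ is minus the identity.

These derivations are relative to $\T'$, so the $h_i$ are linearly independent in the cotangent space of the fibre at $w$. By Lemma~\ref{points}.2, $\cO_1=\cO/(h_1,\dots,h_e)$ is regular over $\T'$ at its closed point. In particular it is a domain.

The ring $\cO_1$ surjects onto $\bar\cO$, so $\varpi$, $\tilde\delta$ and $\rho(\varepsilon)$ are non-zero in it. From $\tilde\delta\rho(f)=\tilde\Delta\tilde g$ we get $\rho(f)=0$ in $\cO_1$, and from $\varepsilon I\subset(f)$ we get $I\cO_1=0$. As $\cO_1$ has no $\varpi$-torsion, $\cO_1=\bar\cO$. This completes the proof of Proposition~\ref{step}.\qed

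\subsection{Noetherian induction}

\begin{cor}\label{induct}
Let $Z$, $\T$ and $F\neq\emptyset$ be as in Proposition~\ref{step}, and suppose that every point of $F$ has property {\rm (F)}. Then $Z$ has a stable alteration $Z'$ with a regular morphism to a regular toric stack $\T'$. If $V\subset S\setminus F$ is open and $Z_V\to\T\times V$ is smooth, then so is $Z'_V\to\T'\times V$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{step} at a generic point $x$ of $F$. By its first assertion, $Z'\to Y$ is regular away from $F$, hence so is $Z'\to\T'$. For the same reason $Z'_V$ is smooth over $Y\times V$, hence over $\T'\times V$. By the second assertion and Lemma~\ref{points}.1, the set where $Z'\to\T'$ is not regular has constructible image in $F\setminus\{x\}$. The closure of this image is a proper closed subset of $F$, and we conclude by noetherian induction.
\end{proof}

\section{Coefficient rings}

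In this section we establish property (F), first for finitely generated residue fields and then, with the help of that case, in general. We keep the notation of \S\ref{setup} and fix $\bA$ and $J$ as in Definition~\ref{F}.

Write $\Lambda(b)$ for the local ring of $\PP^l_\Lambda$, with affine coordinates $b=(b_1,\dots,b_l)$, at the generic point of the fibre over $v$. Let $\Omega$ be the valuation ring of a completed algebraic closure of $\mathrm{Frac}(C)$. When $\Lambda=\Fp$, these rings are the field $\Fp(b)$ and an algebraic closure of $\kappa$.

\subsection{Finitely generated residue fields}

\begin{lemma}\label{descend}
There are a local $\Lambda$-homomorphism $\Lambda(b)\to\Omega$ and an ideal $J_0$ on $\bA\otimes\Lambda(b)$, containing a power of $\n$, whose extension to $\bA_\Omega$ is the product of $J$ and another ideal. If $\kappa$ is finitely generated over $k$, we may take $b_i\mapsto c_i$.
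\end{lemma}

\begin{proof}
Let $C^\natural\subset\Omega$ be the completion of $C[c_i^{1/p^\infty}]$. It has maximal ideal $\pi C^\natural$ and perfect residue field. Take Teichm\"uller lifts of a transcendence basis of this field over $k$. Modulo any power of $\pi$, the ring $C^\natural$ is ind-\'etale over the $\Lambda$-algebra generated by all $p$-power roots of these lifts.

Since $J$ is finitely generated and contains a power of $\pi$, it is therefore defined over a finite \'etale extension of the completion of $\Lambda(b)$, where $b$ is a suitable finite family of such roots. We may take this extension to be Galois. The product of the conjugates of the ideal descends to the completion of $\Lambda(b)$. It contains a power of $\n$, so it comes from $\Lambda(b)$.

If $\kappa/k$ is finitely generated, the $c_i$ lift a separating transcendence basis. Then $C$ itself is finite \'etale over the completion of $\Lambda(c)$.
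\end{proof}

\begin{prop}\label{fg}
If $\kappa$ is finitely generated over $k$, then $x$ has property {\rm (F)}.
\end{prop}

\begin{proof}
Blow up the closure of $V(J_0)$ in $\bA\times\PP^l$ and apply Theorem~\ref{logsm}. We get an alteration $X'\to\bA\times\PP^l$, smooth over a regular toric stack $\T'$. Take $\Lambda_1=\Lambda$, $C'=C$, $B=\A^{l+1}$, $\beta=(1,c_1,\dots,c_l)$, and
$$Y=X'\times_{\PP^l}\mathrm{Bl}_0(B).$$
This is a line bundle over $X'$, and $Y_{c\beta}=X'\times_{\PP^l}\Spec C$. The morphism $\Spec C\to\PP^l$ is regular, which gives b). It is in particular flat, which gives a) and shows that $J_0$ is invertible on $Y_{c\beta}$. By Lemma~\ref{descend} and faithfully flat descent, so is $J$.
\end{proof}

\subsection{Rational parameter spaces}

In Section 2 it was essential that $B$ be an affine space, so that $\beta$ could be approximated over $R$, which need not be henselian. The base change in Theorem~\ref{logsm} destroys rationality. We restore it by means of the following two theorems.
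\begin{itemize}
\item (Epp \cite{Ep}; \cite[Tag 09F9]{St}.) Consider an extension of discrete valuation rings with residue fields $k\subset\kappa'$, where $k$ is perfect of characteristic $p$ and $\kappa'^\infty$ is algebraic over $k$. After a finite extension of the smaller ring and normalization, all ramification indices equal $1$. The extension is then a regular morphism, and stays so under further finite base change.
\item (Pank \cite[Theorem 2.1]{KPR}.) The algebraic closure of a henselian valued field is the compositum of its maximal tame extension and a maximal purely wild extension.
\end{itemize}
The use of Pank's theorem for alterations goes back to \cite{T2}. For a complete discretely valued field $E$, write $E\{b\}$ for the completion of $E(b_1,\dots,b_l)$ for the Gauss valuation.

\begin{lemma}\label{rational}
Let $E_0$ be a complete discretely valued field of mixed characteristic with perfect residue field $k$, and $L$ a finite \'etale $E_0\{b\}$-algebra. There are a finite extension $E$ of $E_0$ and a finite extension of $E\{b\}$ of the form $E\{y\}$, over which $L$ becomes unramified.
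\end{lemma}

\begin{proof}
We may assume that $L$ is a Galois field extension. The henselian field $\Phi=E_0\{b\}\otimes_{E_0}\bar E_0$ has residue field $\bar k(b)$ and divisible value group, so its tame extensions are unramified. By Pank's theorem there is a finite extension $\Phi_1/\Phi$, with purely inseparable residue extension, such that $L\Phi_1/\Phi_1$ is unramified. Adjoining $p$-th roots of units one at a time, we may assume that the residue field of $\Phi_1$ is $\bar k(b^{1/q})$, for some power $q$ of $p$.

Write $\Phi_1=\Phi_E\otimes_E\bar E_0$, with $E/E_0$ and $\Phi_E/E\{b\}$ finite. For $E$ large, $L\Phi_E/\Phi_E$ is unramified, the residue field of $\Phi_E$ contains the $b_i^{1/q}$, and, by Epp's theorem, $\Phi_E/E$ has ramification index $1$. The residue field of $\Phi_E$ is then $k'(b^{1/q})$, with $k'/k$ finite. Replace $E$ by its unramified extension in $\Phi_E$ with residue field $k'$, and let $y_i$ lift $b_i^{1/q}$. The complete fields $E\{y\}\subset\Phi_E$ have the same uniformizer and the same residue field, so they are equal.
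\end{proof}

\subsection{The general case}

\begin{prop}\label{general}
If $\Lambda=\Fp$, or if $\kappa^\infty$ is algebraic over $k$, then $x$ has property {\rm (F)}.
\end{prop}

\begin{proof}
Apply Theorem~\ref{logsm} over $\Delta=\Spec\Lambda(b)$ to the blow-up of $J_0$. We obtain $\Delta'\to\Delta$ and a scheme $X'$ smooth over $\Delta'[W,a]$.

\smallskip
\emph{Step 1: the base.} We claim that there are a finite extension $\Lambda_0$ of $\Lambda$, with a single prime over $v$, and a local homomorphism $\Lambda(b)\to\Lambda_0(y)$, such that:
\begin{itemize}
\item[i)] the normalization $\Delta''$ of $(\Delta'\otimes_{\Lambda(b)}\Lambda_0(y))_{\rm red}$ is \'etale over $\Lambda_0(y)$;
\item[ii)] each $\Lambda$-embedding $\Lambda_0\to\Omega$ extends to a local homomorphism $\Lambda_0(y)\to\Omega$ which sends the $y_i$ to elements algebraic over $C$, and which extends $J_0$ to the same ideal as in Lemma~\ref{descend}.
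\end{itemize}
If $\Lambda=\Fp$, take $y=b^{1/q}$ with $q$ large.

Otherwise apply Lemma~\ref{rational}, with $E_0=K_v$, to the generic fibre of $\Delta'$. By Krasner's lemma there is a $\Lambda_0$ with $\Lambda_0\otimes K_v=E$. Each embedding $\Lambda_0\to\Omega$, together with the given map $\Lambda(b)\to\Omega$, embeds $E\{b\}$ in $\mathrm{Frac}(\Omega)$. Extend each of these finitely many embeddings to $E\{y\}$. Now approximate the elements $b_i\in E\{y\}$ by elements of $\Lambda_0(y)$. This defines $\Lambda(b)\to\Lambda_0(y)$, and i) holds by Krasner's lemma if the approximation is close enough. Finally, approximate the images of the $y_i$ in $\Omega$ by elements algebraic over $C$. Since $J_0$ contains a power of $\pi$, close approximations do not change its extension to $\bA_\Omega$. This gives ii).

\smallskip
\emph{Step 2: the ring $C'$.} If $\Lambda=\Fp$, put $\Lambda_1=\Fp$ and $C'=\kappa(y)\subset\Omega$.

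Otherwise let $\Phi$ be a finite Galois extension of $\mathrm{Frac}(C)$ containing the images of all the homomorphisms in ii). Its residue field $\kappa'$ is finite over $\kappa$, so $\kappa'^\infty$ is algebraic over $k$ (see the proof of Lemma~\ref{examples}). By Epp's theorem there is a finite Galois extension $\Lambda_1$ of $\Lambda$, containing $\Lambda_0$, such that the valuation ring $C^*$ of the compositum $\Phi\Lambda_1$ is regular over $\Lambda_1$, for every embedding of $\Lambda_1$.

The ring $C\otimes\Lambda_1$ is a finite product of complete discrete valuation rings, each isomorphic over $C$ to the same subring of $C^*$. Let $C'$ be the corresponding product of copies of $C^*$. A Galois extension of complete discretely valued fields is an unramified extension followed by extensions of prime degree, and in each of these the valuation ring is generated by one element. Hence $C'$ is a monic tower over $C\otimes\Lambda_1$.

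In both cases, ii) gives a homomorphism $\Lambda_0(y)\to C'$ compatible with $\Lambda_0\to\Lambda_1$. Put $B=\A^{l+1}_{\Lambda_1}$, and let $\beta\in B(C')$ be the image of $(1,y_1,\dots,y_l)$.

\smallskip
\emph{Step 3: the scheme $Y$.} The scheme $X^\circ=X'\times_{\Delta'}\Delta''$ is an alteration of $\bA\otimes\Lambda_0(y)$ on which $J_0$ is invertible. By ii) and flatness, $J$ is invertible on $X^\circ\otimes_{\Lambda_0(y)}C'$.

Moreover $X^\circ$ is smooth over $\T_0\otimes_{\Lambda_0}\Lambda_0(y)$, for a toric stack $\T_0$. If $\Lambda=\Fp$, take $\T_0=\Spec\Fp$. Otherwise let $v_0$ be the prime of $\Lambda_0$ over $v$. By i), the closed points $z_1,\dots,z_\nu$ of $\Delta''$, viewed as divisors, define a smooth morphism from $\Delta''$ to the base change of $(\Spec\Lambda_0)[v_0,(1,\dots,1)]$ to $\Lambda_0(y)$. The divisor $W$ pulls back to some $\sum e_jz_j$. Take
$$\T_0=(\Spec\Lambda_0)[v_0,(1,\dots,1)]\times_\cA\cA^r,$$
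where the two maps to $\cA$ are given by $(e_j)$ and by $a$. This is a toric stack, equal to $\Spec\Lambda_0$ away from $v_0$.

Spread $X^\circ$ out over an open subset of $\PP^l_{\Lambda_0}$ containing $\Spec\Lambda_0(y)$, and let $V\subset B\setminus0$ be the inverse image of this subset. All the points $c\beta$ lie in $V$. We obtain an alteration $Z_V$ of $\bA\times V$ which is smooth over $\T_0\times_{\Lambda_0}V$. Extend it, by taking a closure, to an alteration $Z$ of $\bA\times B$.

If $\Lambda\neq\Fp$, we modify $Z$ twice outside $V$. By Hironaka's theorem we may assume that its generic fibre over $\Lambda_1$ is smooth. The morphism to $\T_0\otimes_{\Lambda_0}\Lambda_1$ is defined on $Z_V$ and away from $v$. By Lemma~\ref{extend}, we may assume that it extends to a morphism from $Z$ to a toric stack over $\Lambda_1$.

In either case $Z$ is now smooth over a toric stack, outside the inverse image of a non-empty vertical closed subset $F\subset B\setminus V$. By Proposition~\ref{fg}, we may apply Corollary~\ref{induct} with $\Lambda_1$ and $B$ in place of $\Lambda$ and $S$. We get a stable alteration $Y\to Z$ which is smooth over a regular toric stack $\T'$, such that $Y_V\to\T'\times_{\Lambda_1}V$ is smooth.

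Condition a) holds because $Y_V$ is flat over $V$. Condition b) holds because $Y_{c\beta}$ is smooth over $\T'\otimes_{\Lambda_1}C'$. Condition c) holds because $Y_{c\beta}$ maps to $X^\circ\otimes_{\Lambda_0(y)}C'$.
\end{proof}

\subsection{The condition (D)}

\begin{lemma}\label{examples}
For quasi-excellent schemes, {\rm (D)} passes to schemes of finite type, and {\rm (D1)} need only be checked at closed points. The examples {\rm i)--iv)} of the introduction satisfy {\rm (D)}.
\end{lemma}

\begin{proof}
If $\kappa'/\kappa$ is finitely generated, then $\kappa'^\infty$ is algebraic over $\kappa^\infty$. Indeed, the two are equal for a purely transcendental or a finite purely inseparable extension. For a finite separable extension, the characteristic polynomial of a $p^n$-th power has coefficients in $\kappa^{p^n}$. So (D1) passes to schemes of finite type, and (D2) does by generic smoothness.

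Let $x$, of characteristic $p$, specialize to $x_0\ne x$. A normalized blow-up gives a discrete valuation of $\kappa(x)$ whose residue field $\kappa'$ is finitely generated over $\kappa(x_0)$. The valuation is trivial on $\kappa(x)^\infty$, which therefore embeds in $\kappa'^\infty$. This proves the second assertion.

Condition (D2) is clear if only finitely many primes of $\Lambda$ lie in the image of $S$. Taking $\Lambda=\Z$ now gives i) and ii). For a complete local ring with residue field $\kappa$ of characteristic $p$, take for $\Lambda$ the Witt vectors of $\kappa^\infty$.

The rings in iv) are excellent \cite{Va}, and their closed points of positive characteristic have residue fields finite over those of $\Lambda$. For (D2) we may assume that $\Lambda$ has infinitely many primes, so that all closed points have positive characteristic. Let $\mathfrak q$ be a prime of characteristic zero. By (J2) in a completion, some Jacobian minor of $\mathfrak q$ of size $\mathrm{ht}\,\mathfrak q$, with respect to the $x_i$ and $y_j$, does not lie in $\mathfrak q$. This gives the required open subset of $V(\mathfrak q)$.
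\end{proof}

\begin{proof}[Proof of Theorem~\ref{alter}]
Suppose first that $X$ has characteristic $p$. Replace $S$ by $S\otimes\Fp$ and take $\Lambda=\Fp$. Let $\eta\in S$ be the image of the generic point of $X$. A regular alteration of $X_\eta$ extends to an alteration $Z\to X$. Let $F$ be the closure of the image of the singular locus of $Z$. It does not contain $\eta$.

If $X$ has characteristic zero, extend a resolution of $X\otimes\Q$ by a blow-up \cite[Theorem 1.1]{T1} to a blow-up $Z\to X$. Let $z$ be a point of $Z\otimes\Q$. Along a dense open subset of its closure, this closure is regularly embedded in $Z$ and, by (D2), regular over $\Lambda$. Hence $Z\to\Spec\Lambda$ is regular at the points of that subset. Finitely many such constructible sets cover $Z\otimes\Q$. Their complement is constructible and has no point of characteristic zero, so it lies over a vertical closed subset $F\subset S$.

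In both cases $Z\setminus Z_F$ is dense and regular over $\T=\Spec\Lambda$. If $F$ is empty we are done. Otherwise Proposition~\ref{general} allows us to apply Corollary~\ref{induct}.
\end{proof}

\section{Weight complexes for varieties and stacks}

\subsection{Stable $K_0$-motives}\label{stable}

Let $S$ be as in Theorem~\ref{main}. Recall from \cite[\S5.2]{GS} that the category $KC_S$ has the regular projective $S$-schemes as objects and the groups $G_0(X\times_SY)_\Q$ as morphisms. Composition is given by derived tensor product over the middle factor, followed by direct image. The idempotent completion of $KC_S$ is $\KM_S$.

Fix a torsor $\Spec R\to S$ under a vector bundle, with affine total space \cite[Proposition 4.4]{We}. If $S$ is affine, take the identity. Let $T$ range over the principal open neighbourhoods of the zero section in the spaces $\A^N_R$. They form an inverse system with smooth transition maps. Its limit is the spectrum of the localization $R_\infty$ of $R[t_1,t_2,\dots]$ at $1+(t_1,t_2,\dots)$.

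\begin{defn}
We put $KC^\st_S=\varinjlim_TKC_T$, and let $\KM_S^\st$ be its idempotent completion.
\end{defn}

\begin{lemma}
Base change $\KM_S\to\KM_S^\st$ is fully faithful.
\end{lemma}

\begin{proof}
Let $W$ be of finite type over $S$. By homotopy invariance \cite{Qu},
$$G_0(W)=G_0(W_R)=G_0(\A^N_{W_R}).$$
Restriction to $W_T$ is surjective by localization. It is injective because pull back along the zero section is a retraction.
\end{proof}

From now on we replace $S$ by $\Spec R$, which satisfies (D) by Lemma~\ref{examples}.

\subsection{Modules of $G$-theory}

An algebraic space $W$ of finite presentation over $R_\infty$ is the limit of noetherian spaces $W_T$, with flat transition maps, so it is coherent. Let $\mathbf D(W)$ be the stable $\infty$-category of complexes with bounded, finitely presented cohomology, and put $\mathbf G(W)=\varinjlim G(W_T)_\Q$. We use the same letter for a space of finite type over some $T$ and for its base change to $R_\infty$.

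Let $V$ be regular and projective over some $T$. Then $\mathbf D(V)$ is the category of perfect complexes. By \cite[Theorem 1.2]{BFN}, the $R_\infty$-linear exact functors from $\mathbf D(V)$ to quasi-coherent complexes on $W$ are given by kernels on the derived product $V\times^L_{R_\infty}W$. Such a functor takes values in $\mathbf D(W)$ exactly when its kernel has bounded, finitely presented cohomology. To see this, embed $V$ in a projective space and use Beilinson's resolution of the diagonal; compare \cite{BNP}. The theorem of the heart \cite{Ba} now gives
\begin{equation}\label{kernel}
K\bigl(\mathrm{Fun}_{R_\infty}(\mathbf D(V),\mathbf D(W))\bigr)_\Q\simeq\mathbf G(V\times_{R_\infty}W).
\end{equation}

Since $K$-theory is lax monoidal \cite{BGT}, composition of functors makes these schemes $V$ into a category $\mathcal K$ enriched in connective spectra. Composition of kernels is the composition of \cite{GS}, so $\pi_0\mathcal K=KC^\st_S$. For each $W$, formula \eqref{kernel} defines a right $\mathcal K$-module
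$$\bM(W):V\mapsto\mathbf G(V\times_{R_\infty}W).$$
It is covariant for proper morphisms, and contravariant for morphisms of finite tor-dimension. A closed subspace $W'\subset W$ of finite presentation gives, by localization, a cofibre sequence
\begin{equation}\label{loc}
\bM(W')\to\bM(W)\to\bM(W\setminus W').
\end{equation}

\begin{lemma}\label{transfer}
Let $f:W'\to W$ be a morphism of algebraic spaces of finite type over some $T$.
\begin{itemize}
\item[1)] If $W$ is reduced and quasi-projective, and $f$ is an alteration of finite tor-dimension, then $\bM(W)$ is a retract of $\bM(W')$.
\item[2)] Suppose that $f$ is finite and invariant under a finite group $\Gamma$, and that each geometric fibre is a single orbit. Then $\bM(W')^\Gamma\to\bM(W)$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
In 1), $f_*f^*$ is multiplication by $[Rf_*\cO_{W'}]$. This class has positive rank everywhere, so it is a unit of $K_0(W)_\Q$.

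The hypothesis of 2) is stable under base change, so it suffices to compare $G_*(W')_\Q^\Gamma$ with $G_*(W)_\Q$. Localization, d\'evissage and noetherian induction reduce us to a normal extension of fields, onto whose automorphism group $\Gamma$ surjects. There $f_*f^*$ is multiplication by the degree, and $f^*f_*$ is a positive multiple of $\sum_{\gamma\in\Gamma}\gamma$.
\end{proof}

\subsection{Boundedness}

Call a $\mathcal K$-module \emph{perfect} if it lies in the thick subcategory generated by the representable modules. Stable alterations raise the dimension, so the usual induction on dimension is not available. We argue by induction on the support in $S$ instead.

\begin{thm}\label{perfect}
For every algebraic space $W$ of finite type over some $T$, the module $\bM(W)$ is perfect.
\end{thm}

\begin{proof}
Suppose that $W$ lies over a closed subset $F\subset S$. By noetherian induction we may assume the theorem, for all $T$, for spaces lying over proper closed subsets of $F$. Let $\eta$ be a generic point of $F$.

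First let $W$ be integral and projective over $T$, with $W_\eta$ regular and non-empty. Since $W$ is proper over $T$, every neighbourhood of the zero section in $\A^N_W$ contains some $W\times_TT'$. Theorem~\ref{alter} therefore gives an alteration $W'\to W\times_TT'$ with $W'$ regular and projective over $T'$. The module $\bM(W')$ is representable.

Choose an open neighbourhood $U\subset S$ of $\eta$ with $W_U$ regular. By \eqref{loc} and the induction hypothesis, $\bM(W'_U)$ is perfect. A morphism to a regular scheme has finite tor-dimension, so $\bM(W_U)$ is perfect by Lemma~\ref{transfer}.1. By \eqref{loc} again, so is $\bM(W)$.

For general $W$, fix $T$ and argue by induction on $\dim W_\eta$. If $W_\eta$ is empty, the first induction applies. Every reduced algebraic space has a dense open subscheme, so by \eqref{loc} we may assume that $W$ is an integral scheme with $W_\eta\neq\emptyset$. We may also replace it by any birational model over $T$. Take $W$ projective, and extend a regular alteration of $W_\eta$ to an alteration $W_1\to W$ with $W_1$ integral. By the first case, $\bM(W_1)$ is perfect, hence so is the module of every dense open subset of $W_1$. Since $W_1\to W$ is finite and flat over a dense open subset of $W$, Lemma~\ref{transfer}.1 finishes the proof.
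\end{proof}

\subsection{Weight complexes of stacks}

\begin{proof}[Proof of Theorem~\ref{main}]
Extension of scalars along $\mathcal K\to\pi_0\mathcal K=KC^\st_S$ is exact and preserves representable modules. It therefore takes perfect modules to the homotopy category of bounded complexes in $\KM^\st_S$. This is Bondarko's weight complex functor, in the form given by Sosnilo \cite{So}.

A separated Deligne--Mumford stack $\mathfrak X$ of finite type over $S$ has a coarse space $|\mathfrak X|$, which is separated and of finite type \cite{KM}. A proper morphism of stacks induces a proper morphism of coarse spaces. We define $h(\mathfrak X)$ to be the image of $\bM(|\mathfrak X|)$, which is perfect by Theorem~\ref{perfect}.

If $X$ is regular and projective, then $\bM(X)$ is representable, which gives the first property. The second is Lemma~\ref{transfer}.2 for $X\to X/\Gamma$. Finally, for a closed substack $\mathfrak Y\subset\mathfrak X$, the map $|\mathfrak Y|\to|\mathfrak X|$ is a finite universal homeomorphism onto a closed subspace with complement $|\mathfrak U|$. The third property follows from \eqref{loc} and Lemma~\ref{transfer}.2 with $\Gamma$ trivial.
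\end{proof}

\begin{remark}
Suppose that $X$ is proper over $S$ and has a proper hypercover $X_\bullet$ by regular projective $S$-schemes, as it does under (C). The descent theorem \cite[Theorem 4.1]{GS} identifies $\bM(X)$ with the homotopy colimit of the $\bM(X_n)$. Thus $h(X)$ is the complex of motives attached to $X_\bullet$, which is the weight complex of Gillet and Soul\'e.
\end{remark}

\end{document}
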